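\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bracket}[1]{\langle #1\rangle}
\newcommand{\sref}[1]{\textsection\ref{#1}}
\newcommand{\xing}[3]{%
  \draw (#2,#3) to[out=90,in=-90] (#1,#3+1);
  \fill[white] ({(#1+#2)/2},#3+.5) circle (.18);
  \draw (#1,#3) to[out=90,in=-90] (#2,#3+1);}

\title{Twisting and colouring symmetric unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Eisermann and Lamm refined the Jones polynomial to an invariant $W_D(s,t)$
  of diagrams with an axis. They used it to separate two infinite families of
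  symmetric unions, $D_n$ and $D'_n$, that represent the same ribbon knots.
  We give short proofs of both theorems.

  The invariance of $W$ holds because $W$ interpolates the ordinary Jones
  polynomials of the links obtained by twisting along the axis.
  To separate $D_n$ from $D'_n$ no polynomial is needed: it suffices to count
  the crossings on the axis according to their Fox colour. This settles all
  $n\ge3$ at once, including the case $n=4$ where $W$ fails, and shows that
  $D_n$ has the fewest crossings on the axis in its equivalence class.
\end{abstract}

\maketitle

\section{Introduction and outline of results}

Draw a knot and its mirror image on the two sides of a vertical axis, form
their connected sum, and let the two halves cross each other at some further
points of the axis. The result is called a \emph{symmetric union}.
Figure~\ref{fig:D3} shows such a diagram of the knot $9_{27}$, with three
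crossings on the axis.

\begin{figure}[hbtp]
  \centering
  \begin{tikzpicture}[scale=.6,thick]
    \draw[thin,dashed] (0,-1) -- (0,8);
    \foreach \s in {1,-1} {
      \begin{scope}[xscale=\s]
        \foreach \y in {0,2,4,6} {\xing{1.5}{.5}{\y}}
        \xing{1.5}{2.5}{5}
        \draw (1.5,1)--(1.5,2) (1.5,3)--(1.5,4)
              (2.5,0)--(2.5,5) (2.5,6)--(2.5,7);
        \draw (1.5,0) arc (180:360:.5);
        \draw (1.5,7) arc (180:0:.5);
      \end{scope}}
    \draw (-.5,0) arc (180:360:.5);
    \draw (-.5,7) arc (180:0:.5);
    \xing{.5}{-.5}{1} \xing{-.5}{.5}{3} \xing{.5}{-.5}{5}
    \node[right] at (3,0)   {\small$(0,1,1)$};
    \node[right] at (3,1.5) {\small$(1,2,1)$};
    \node[right] at (3,3.5) {\small$(2,3,1)$};
    \node[right] at (3,5)   {\small$(3,4,1)$};
    \node[right] at (3,6)   {\small$(3,0,4)$};
    \node[right] at (3,7)   {\small$(0,4,4)$};
  \end{tikzpicture}
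  \caption{The diagram $D_3$, coloured modulo $7$. Each triple lists the
    colours of the three right-hand strands, from the axis outwards.}
  \label{fig:D3}
\end{figure}

The same knot has a symmetric union diagram with fewer crossings on the axis.
Can one get there without giving up the symmetry? Eisermann and Lamm
\cite{EL11} constructed their refined Jones polynomial in order to prove that
one cannot. We shall see that the reason can be read off the figure: the three
crossings have the colours $1,2,3$, which are non-zero and distinct up to sign.

\subsection{Motivation and background}

Symmetric unions go back to Kinoshita and Terasaka \cite{KT57} and, in general
form, to Lamm \cite{La00}. They are a rich source of ribbon knots.
Their Reidemeister moves were introduced in \cite{EL07} and are recalled in
\sref{sec:Moves}. The article \cite{EL11} proves two principal theorems about
these moves: the invariance of the $W$-polynomial (Theorem~1.5 there), and the
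inequivalence of the diagrams $D_n$ and $D'_n$ for $n=3$ and $n\ge5$
(Theorem~6.10 there). Collari and Lisca obtained further invariants from spin
models \cite{CL18}, and later settled the case $n=4$ by twisting \cite{CL21}.

We reprove both theorems, independently of each other. From \cite{EL11} we take
only definitions. The proofs rely on two classical facts, stated where they are
needed: Kauffman's formula for the Jones polynomial, and the behaviour of Fox
colourings under ordinary Reidemeister moves.

\subsection{The refined Jones polynomial}

Let $D$ be a link diagram, not necessarily symmetric, that is transverse to the
axis $\{0\}\times\R$. It meets the axis in \emph{axial crossings} and in an even
number of simple points, called \emph{traversals}. An axial crossing has
\emph{type} $\varepsilon=+1$ if its overstrand joins north-west to south-east,
and type $\varepsilon=-1$ otherwise. We write $H$ for the horizontal smoothing
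$\asymp$ of a crossing and $I$ for the vertical smoothing $)($, and we put
\[
  \delta=-A^2-A^{-2},\qquad \lambda=\frac{B^2+B^{-2}}{A^2+A^{-2}} .
\]

\begin{definition}[{\cite[\textsection1]{EL11}}] \label{def:W}
  The bracket $\bracket{D}$ is the state sum given by the following rules.
  \begin{enumerate}
  \item[(A)] A crossing off the axis, viewed so that its overstrand joins
    north-west to south-east, is expanded as $AH+A^{-1}I$.
  \item[(B)] An axial crossing of type $\varepsilon$ is expanded as
    $B^{\varepsilon}H+B^{-\varepsilon}I$.
  \item[(C)] A system of $k$ disjoint circles with $2m$ traversals has the value
    $\delta^{k-1}\lambda^{m-1}$.
  \end{enumerate}
  If $D$ is oriented, with writhe $\alpha(D)$ off the axis and writhe $\beta(D)$
  on the axis, then
  \[
    W(D)=(-A^3)^{-\alpha(D)}\,(-B^3)^{-\beta(D)}\,\bracket{D}.
  \]
  One also writes $W_D(s,t)$, where $t^{1/2}=A^{-2}$ and $s^{1/2}=B^{-2}$.
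\end{definition}

\begin{theorem}[invariance, Eisermann--Lamm] \label{thm:W}
  For every oriented diagram $D$ transverse to the axis, $W(D)$ is unchanged by
  Reidemeister moves respecting the axis and by flypes along the axis.
\end{theorem}

Following \cite{CL21}, let $D(h)$ be the diagram in which each axial crossing of
$D$ has been replaced by a vertical \emph{column} of $h$ crossings of the same
type. We only use odd $h\ge1$, so that $D(h)$ inherits an orientation from $D$.
The theorem is a consequence of the following relation with the Jones
polynomial $V$.

\begin{proposition}[twisting formula] \label{prop:Twist}
  If $D$ has $2m$ traversals, then $\lambda^{1-m}W(D)$ is a Laurent polynomial in
  $B$ over the field $\Q(A)$. For every odd $h\ge1$ its value at $B=A^h$ is
  $V(D(h))$. In particular, $W_D(t^h,t)=V_{D(h)}(t)$ for symmetric union knot
  diagrams.
\end{proposition}

\begin{remark}
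  The proof in \cite{EL11} repeats Kauffman's three skein calculations off the
  axis and adds six more on the axis. Here the six are replaced by a single
  linear equation, and no move is ever expanded into states.

  The observation that twisting respects symmetric equivalence is due to Collari
  and Lisca \cite{CL21}. We need only the easier statement that it yields
  isotopic links, and we prove this directly. Twist formulae for the Jones
  polynomial are well known, see Champanerkar and Kofman \cite{CK05} and, for
  symmetric unions, Tanaka \cite{Ta15}. What we add is that the polynomial
  interpolating the twists is exactly $W$, which accounts for its invariance.
\end{remark}

\subsection{A coloured writhe}

The crossings cut a diagram into \emph{edges}. A \emph{Fox colouring} modulo $p$
assigns an element of $\Z/p$ to each edge so that, at every crossing, the two
edges of the overstrand have the same colour $b$ and the colours of the other two
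edges add up to $2b$. The integer $p\ge2$ need not be prime.

\begin{definition}
  A Fox colouring $c$ of a symmetric diagram $D$ is \emph{symmetric} if
  mirror-image edges have the same colour and all traversals have colour $0$.
  The four edges at an axial crossing then share one colour, because they are the
  two edges of the overstrand and their mirror images. For $a\in\Z/p$, $a\ne0$,
  the \emph{coloured writhe} $w_a(D,c)$ is the sum of the types of the axial
  crossings whose colour lies in $\{a,-a\}$.
\end{definition}

\begin{theorem}[coloured writhe] \label{thm:Colour}
  Suppose that two symmetric diagrams $D$ and $D'$ are related by symmetric
  Reidemeister moves and flypes. For every symmetric colouring $c$ of $D$ there
  is a symmetric colouring $c'$ of $D'$ such that $w_a(D',c')=w_a(D,c)$ for all
  $a\neq0$.
\end{theorem}

\begin{remark}
  This invariant appears to be new, but its ingredients are not. Colourings
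  induced from one half of a symmetric union are implicit in \cite{La00} and
  explicit in \cite{Cl25}. Axial crossings are sorted by orientation in the
  refined linking numbers of \cite{EL07}, and by arc in the labelled knotoid
  diagrams of \cite{Ak26}. Sorting crossings by an index derived from colourings
  is a familiar device for virtual knots, see Cheng \cite{Ch16}.
\end{remark}

\subsection{Application to two-bridge ribbon knots}

For $n\ge2$ consider the symmetric unions $D_n$ and $D'_n$ of
\cite[\textsection6.4]{EL11}. The diagram $D_n$ is described in
\sref{sec:Family}. About $D'_n$ we only need to know that it has at most two
axial crossings. The pair is of interest because both diagrams represent the
same two-bridge knot \cite[Theorem~3.2]{EL07}.

\begin{theorem}[inequivalence] \label{thm:Family}
  Every diagram obtained from $D_n$ by symmetric Reidemeister moves and flypes
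  has at least $n$ axial crossings. Hence $D_n$ and $D'_n$ are symmetrically
  inequivalent for all $n\ge3$.
\end{theorem}

\begin{remark}
  In \cite{EL11} inequivalence is obtained from the top $s$-degree of $W(D_n)$.
  This takes the invariance of $W$, a lemma on inserting twists and necklaces,
  and separate arguments for odd and even $n$. It cannot work for $n=4$, since
  $W(D_4)=W(D'_4)$. That case is treated in \cite{CL21} by computing torsion
  numbers of the knots $D_4(2)$ and $D'_4(2)$. Our only calculation with $D_n$
  is the line \eqref{eq:Colouring} below, which is the same for all $n$.
\end{remark}

\subsection{How this article is organized}

Section~\ref{sec:Moves} lists the moves. Section~\ref{sec:W} proves
Proposition~\ref{prop:Twist} and Theorem~\ref{thm:W}.
Sections~\ref{sec:Colour} and~\ref{sec:Family} prove Theorems~\ref{thm:Colour}
and~\ref{thm:Family}, and can be read without Section~\ref{sec:W}.
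The further properties of $W$ found in \cite{EL11}, such as integrality, are
neither used nor reproved.

\section{Symmetric diagrams and their moves} \label{sec:Moves}

\subsection{Reidemeister moves respecting the axis}

By a \emph{site} we mean a traversal or an axial crossing. Off the axis one
allows the ordinary Reidemeister moves R1--R3. On the axis one allows the
following local moves and their inverses. Braid words in this section are drawn
from left to right, and their axial crossings are underlined.

\begin{description}
\item[Curl (S1)]
  Give a strand a curl at a traversal, so that the new crossing is axial and the
  traversal lies on the small loop.
\item[Pair (S2v)]
  Push two strands that run along opposite sides of the axis across each other.
  This creates two consecutive axial crossings of opposite types.
\item[Turn (S2$\pm$)]
  Give an axial crossing a half-turn about the horizontal line through it.
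  This replaces $\underline{\sigma_1^{\varepsilon}}$ by
  $\sigma_1^{\pm1}\,\underline{\sigma_1^{\varepsilon}}\,\sigma_1^{\mp1}$.
\item[Exchange (S2h, S3, S4)]
  Slide a site along the axis past a neighbouring site, dragging its strands
  along. All strands of one site pass in front of all strands of the other, on
  both sides of the axis.
\end{description}

This is the list of \cite[\textsection2.3]{EL11} with three moves grouped
together. Exchanging two traversals is S2h, and exchanging two crossings is S4.
Exchanging a traversal and a crossing reads
\[
  \underline{\sigma_2^{\varepsilon}}\ \leftrightarrow\
  \sigma_1^{e}\sigma_2^{e}\,\underline{\sigma_1^{\varepsilon}}\,
  \sigma_2^{-e}\sigma_1^{-e}\qquad(e=\pm1).
\]
Up to R2-moves off the axis this is the move S3, namely
$\sigma_1^{-e}\,\underline{\sigma_2^{\varepsilon}}\,\sigma_1^{e}\leftrightarrow
\sigma_2^{e}\,\underline{\sigma_1^{\varepsilon}}\,\sigma_2^{-e}$.

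\subsection{Symmetric equivalence and flypes}

A diagram is \emph{symmetric} if reflection in the axis preserves it, apart from
switching the axial crossings. The \emph{symmetric Reidemeister moves} are the
above moves on the axis, together with the moves R1--R3 performed in mirror-image
pairs. They generate \emph{symmetric equivalence}.

One further move is often admitted. Let $F$ be a tangle in a rectangle centred on
the axis, with two ends at the top and two at the bottom, and suppose that the
top ends meet in an axial crossing. A \emph{flype} gives $F$ a half-turn about
the axis and thereby transfers this crossing, with its type, to the bottom ends.

\section{Obtaining the $W$-polynomial by twisting} \label{sec:W}

Let $[D]$ denote Kauffman's bracket, in which rule (A) is applied to all
crossings and $k$ circles have the value $\delta^{k-1}$. Kauffman's theorem
\cite{Ka87} says that, for an oriented diagram $D$ of writhe $w$, the polynomial
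$V(D)=(-A^3)^{-w}[D]$ depends only on the oriented link. It is the Jones
polynomial.

\subsection{The twisting formula}

\begin{proof}[Proof of Proposition~\ref{prop:Twist}]
  Smoothing an axial crossing to $H$ creates two traversals, and smoothing it to
  $I$ creates none. So the power of $\lambda$ in rule (C) consists of a common
  factor $\lambda^{m-1}$ and one factor $\lambda$ for each axial $H$. Thus
  $\lambda^{1-m}\bracket{D}$ is Kauffman's state sum, except that an axial
  crossing of type $\varepsilon$ is expanded as
  \begin{equation} \label{eq:Axial}
    \lambda B^{\varepsilon}H+B^{-\varepsilon}I .
  \end{equation}
  In particular $\lambda^{1-m}\bracket{D}$ and $\lambda^{1-m}W(D)$ lie in
  $\Q(A)[B^{\pm1}]$.

  Now expand a column by Kauffman's rule. Under vertical stacking $I$ is the
  unit and $H^2=\delta H$. Therefore
  \[
    (A^{\varepsilon}H+A^{-\varepsilon}I)^h=\gamma H+A^{-\varepsilon h}I
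  \]
  for some scalar $\gamma$. Multiply by $H$ and use
  $A^{\varepsilon}\delta+A^{-\varepsilon}=-A^{3\varepsilon}$. Since $h$ is odd
  we get
  \[
    -A^{3\varepsilon h}=\gamma\delta+A^{-\varepsilon h},
    \qquad\text{whence}\qquad
    \gamma=\frac{A^{2h}+A^{-2h}}{A^2+A^{-2}}\,A^{\varepsilon h}.
  \]
  So the column expands to \eqref{eq:Axial} with $B=A^h$, and
  $\lambda^{1-m}\bracket{D}$ specializes to $[D(h)]$.

  Each crossing of a column has the sign of the crossing that the column
  replaces. Hence $D(h)$ has writhe $\alpha(D)+h\beta(D)$. The normalizing factors
  of $W(D)$ and $V(D(h))$ therefore agree, because $-B^3=(-A^3)^h$ at $B=A^h$.
\end{proof}

\subsection{Invariance}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
  Let $D$ and $D'$ differ by one move, and let $h\ge1$ be odd. Then $D(h)$ and
  $D'(h)$ represent the same oriented link. Indeed, a move off the axis does not
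  involve the columns. A curl becomes a column capped at one end, which untwists.
  A pair becomes two opposite columns, which cancel. An exchange slides a column
  just as it slides a crossing. A turn also applies to a column as it does to a
  crossing, since the half-turn about the horizontal line maps the column to
  itself. Finally, a flype becomes $h$ successive flypes, and an odd number of
  half-turns leaves the tangle turned over.

  No move changes the number $2m$ of traversals. By Proposition~\ref{prop:Twist},
  the Laurent polynomials $\lambda^{1-m}W(D)$ and $\lambda^{1-m}W(D')$ agree at
  the infinitely many points $B=A,A^3,A^5,\dots$ of $\Q(A)$. Hence they are equal.
\end{proof}

\section{The coloured writhe of symmetric diagrams} \label{sec:Colour}

We prove Theorem~\ref{thm:Colour} one move at a time, always keeping the colours
outside the part of the diagram that changes.

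\subsection{Symmetric Reidemeister moves}

A Fox colouring extends uniquely across an ordinary Reidemeister move, with the
colours outside the disc of the move unchanged (see for example \cite{Pr98}).
Applied on both sides of the axis, this deals with R1--R3. On the axis we argue
as follows; each argument applies to the move and to its inverse.

For a curl, a pair, or a turn, a symmetric colouring gives all edges of the local
picture one colour, and we keep this colour. The crossing of a curl has the
colour $0$ of its traversal, so it is not counted. The two crossings of a pair
have opposite types, so they cancel. A turn preserves the type of its crossing.

In an exchange the front site keeps its colour. Each strand of the rear site
passes, on either side of the axis, under one strand of colour $0$ or under two
strands of a common colour $b$. Its colour changes accordingly by
\[
  a\mapsto -a \qquad\text{or}\qquad a\mapsto 2b-(2b-a)=a .
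\]
The change is the same for all edges of the rear site, and it fixes $0$. We thus
obtain a symmetric colouring in which every site has its former colour up to
sign, and all $w_a$ are preserved.

This proves Theorem~\ref{thm:Colour} for symmetric equivalence. The next
paragraph is needed only if flypes are admitted.

\subsection{Flypes}

Since the tangle $F$ is symmetric, the half-turn preserves its projection and
its axial crossings, and switches all its other crossings. We recolour the right
half of the rectangle and then reflect. To do so we use the classical passage
from Fox colourings to Dehn colourings of the regions.

Label the regions of this half so that the colour of each edge is the sum of the
two adjacent labels, starting with $0$ in the top region next to the axis. This
is consistent: crossing an edge of colour $a$ acts on labels by $r\mapsto a-r$,
and the four such maps around a crossing compose to the identity. Walking down
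just beside the axis, we read the labels $0,0$ at a traversal and $0,a,0$ at an
axial crossing of colour $a$. Thus every region that borders a segment of the
axis has label $0$. It follows that the top end and the bottom end have the same
colour, namely the label of the region $R$ along the right side of the rectangle.

Shade the regions like a chessboard with $R$ white, and negate the black labels.
If $r_1,r_2,r_3,r_4$ are the old labels around a crossing, and the overstrand
separates $r_1$ from $r_2$, then the Fox conditions amount to $r_1+r_2=r_3+r_4$.
Rewritten as $r_3-r_2=r_1-r_4$, this is the condition on the new labels at the
switched crossing. So the sums of adjacent new labels colour the right half of
the turned tangle.

Traversals still have colour $0$. The two edges at an axial crossing of colour
$a$ both receive $a$ or both receive $-a$. The top and bottom ends keep their
common colour, and so does the crossing transferred from one to the other.
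Hence the new colouring is symmetric and all $w_a$ are preserved. The inverse
flype is the same picture upside down, so Theorem~\ref{thm:Colour} is proved.
\qed

\section{Two-bridge ribbon knots} \label{sec:Family}

\subsection{The diagrams $D_n$}

Take three vertical strands to the right of the axis, numbered from the axis
outwards, and read braids upwards. Let $\tau_i$ be the crossing of strands $i$
and $i+1$ in which the overstrand moves towards the axis. Draw the braid
\[
  \tau_1^{\,n}\,\tau_2^{-1}\,\tau_1
\]
on the right and its mirror image on the left. After each of the first $n$
letters let the two innermost strands cross on the axis, with alternating types
$+1,-1,+1,\dots$. At the top and at the bottom, join the two innermost strands by
a traversal, and join strands $2$ and $3$ on either side. The result is $D_n$.
See Figure~\ref{fig:D3} for $n=3$ and \cite[Figure~1]{CL21} for $n=4$.

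\subsection{Counting the crossings on the axis}

\begin{proof}[Proof of Theorem~\ref{thm:Family}]
  The letters $\tau_1$ and $\tau_2^{-1}$ transform the colours $(x,y,z)$ of the
  three strands into $(y,2y-x,z)$ and $(x,2y-z,y)$, respectively. Axial crossings
  do not affect symmetric colours. Working modulo $p=2n+1$ we find
  \begin{equation} \label{eq:Colouring}
    (0,1,1)\xrightarrow{\tau_1}(1,2,1)\xrightarrow{\tau_1}\cdots
    \xrightarrow{\tau_1}(n,n+1,1)\xrightarrow{\tau_2^{-1}}(n,0,-n)
    \xrightarrow{\tau_1}(0,-n,-n).
  \end{equation}
  At both ends the first colour is $0$ and the other two agree, so this defines a
  symmetric colouring $c$ of $D_n$. The $j$th axial crossing has colour $j$.

  The sets $\{\pm1\},\dots,\{\pm n\}$ are disjoint in $\Z/(2n+1)$ and do not
  contain $0$. Hence $w_j(D_n,c)=\pm1$ for $j=1,\dots,n$. By
  Theorem~\ref{thm:Colour}, every diagram obtained from $D_n$ has a symmetric
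  colouring with the same non-zero values. It therefore has an axial crossing
  with colour in each of these $n$ sets. Since $D'_n$ has at most two axial
  crossings, it cannot be obtained from $D_n$ when $n\ge3$.
\end{proof}

\begin{remark}
  The range $n\ge3$ is optimal when flypes are admitted, because $D_2$ and $D'_2$
  are then equivalent \cite[Example~6.8]{EL11}. The case $n=4$ shows that the
  coloured writhes are not determined by the $W$-polynomial.
\end{remark}

\end{document}
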